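\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\Ordo}{\mathrm O}
\newcommand{\ordo}{\mathrm o}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Lap}{\varDelta}
\newcommand{\Dop}{\mathcal D}
\newcommand{\Pop}{\mathbf P}
\newcommand{\Sop}{\mathbf S}
\newcommand{\Gev}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\calE}{\mathcal E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calQ}{\mathscr Q}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}

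\begin{document}

\title[Planar orthogonal polynomials without real-analyticity]
{Sharp asymptotics of planar orthogonal polynomials without real-analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a real-analytic potential $Q$, Hedenmalm expanded the orthogonal polynomial of degree $m$ for the planar weight $\e^{-2mQ}$ with error $\Ordo(\e^{-c\sqrt m})$, and recently with error $\Ordo(\e^{-cm})$. We remove the assumption of real-analyticity and find the optimal error throughout the H\"older and Gevrey scales. For $Q$ of class $C^{2+\gamma}$, with any non-integer $\gamma>0$, the relative error is $\Ordo(m^{-\gamma/2})$ in $L^2$ and $\Ordo(m^{-\gamma/2}\log m)$ uniformly on the closed exterior of the droplet. A zero at a small distance $d$ from the interface must satisfy $d^2\Lap Q\ge(\frac38\gamma-\ordo(1))\,m^{-1}\log m$. For $Q$ of Gevrey class $s\ge1$, the error is $\Ordo(\exp(-cm^{1/(2s-1)}))$, and the expansion holds across the interface by a distance proportional to $m^{-(s-1)/(2s-1)}$. Examples show that in every non-analytic class these rates and widths are best possible, including the logarithm and the constant $\frac38$, and that uniform asymptotics fails for $C^2$ potentials. The main tool is a localized stability estimate for the soft Riemann-Hilbert problem.
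\end{abstract}
\maketitle

\section{Orthogonal polynomials for non-analytic potentials}

\subsection{Notation}
The unit disk, the exterior disk and the unit circle are $\D$, $\D_\e$ and $\T$. We use $\mathrm{dA}=\pi^{-1}\diff x\diff y$ and $\Lap=\partial\dbar$. For non-integer $\lambda>0$, $C^\lambda$ is the H\"older class of order $\lambda$. For $s\ge1$, the Gevrey class $\Gev^s$ is defined by the local bounds $|\nabla^kf|\le C^{k+1}k!^s$, so that $\Gev^1$ is the real-analytic class.

The integer $m$ is always large, and the positive constants $c,C$ do not depend on it. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$.

\subsection{The potential and its droplet}
Let $Q:\C\to\mathbb R$ be of class $C^2$, with $Q(z)\ge(1+\varepsilon_0)\log|z|-C$ for some $\varepsilon_0>0$. We study the monic orthogonal polynomial $P$ of degree $m$ for the norm
\[
\|f\|_{mQ}^2:=\int_\C|f|^2\e^{-2mQ}\dA .
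\]
Another fixed ratio $\tau$ of the degree to the parameter in the weight is reduced to this case by passing to $Q/\tau$.

Let $\check Q$ be the largest subharmonic minorant of $Q$ which grows like $\log|z|+\Ordo(1)$. It is of class $C^{1,1}$, and harmonic off the compact \emph{droplet} $\calS:=\{\check Q=Q\}$; see \cite{H1,HM}. Let $\Omega$ be the unbounded component of $\C\setminus\calS$, and put
\[
\Gamma:=\partial\Omega,\qquad d(z):=\dist(z,\Gamma),\qquad
\Omega_\delta:=\{z:\dist(z,\Omega)<\delta\}.
\]
We call $Q$ \emph{admissible} if

\smallskip
(i) $\Gamma$ is a Jordan curve of class $C^{1+\alpha}$ for some $\alpha\in(0,1)$, and $\calS\cup\Omega$ is a neighborhood of $\Gamma$;

(ii) $\Lap Q>0$ on $\Gamma$.
\smallskip

\noindent The potentials considered in \cite{H1,H2} are admissible, and real-analytic near $\Gamma$.

Let $\phi:\Omega\to\D_\e$ be the conformal map with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$. Let $\calQ$ be bounded and holomorphic in $\Omega$, real at infinity, with $\re\calQ=Q$ on $\Gamma$. We put
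\[
\Phi:=\phi\,\e^{\calQ},\qquad c_m:=\phi'(\infty)^{-m-1}\e^{-m\calQ(\infty)},
\]
so that $|\Phi|=\e^{\check Q}$ in $\Omega$. The approximations to $P$ have the form
\begin{equation}\label{eq:form}
P^\approx=c_m\Phi^mF^\approx,\qquad F^\approx=F_0+m^{-1}F_1+\dots+m^{-\kappa}F_\kappa .
\end{equation}
The coefficients $F_j$, defined in Section \ref{sec:algo}, are bounded and holomorphic in $\Omega$ and independent of $m$. The first is the outer function with $F_0(\infty)=\phi'(\infty)$ for which $|F_0|^4$ is proportional to $|\phi'|^2\Lap Q$ on $\Gamma$. The others vanish at infinity.

\subsection{The soft Riemann-Hilbert problem and the known results}
Consider the Cauchy potential
\[
\Psi(z):=c_m^{-1}\int_\C\frac{\bar P(\xi)\,\e^{-2mQ(\xi)}}{z-\xi}\dA(\xi).
\]
Expanding the kernel in powers of $1/z$ and using the orthogonality, we get
\begin{equation}\label{eq:soft}
\dbar\Psi=c_m^{-1}\bar P\,\e^{-2mQ},\qquad \Psi(z)=\Ordo(|z|^{-m-1})\quad\text{as }z\to\infty .
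\end{equation}
This characterization of $P$ is due to Its and Takhtajan \cite{IT}, and in \cite{H1} it is called a soft Riemann-Hilbert problem.

For real-analytic $Q$, the expansion \eqref{eq:form} with fixed $\kappa$ was found by Hedenmalm and Wennman \cite{HW}. By solving \eqref{eq:soft} approximately, Hedenmalm \cite{H1} obtained the error $\Ordo(\e^{-c\sqrt m})$, in $L^2$ and pointwise on $\Omega_\delta$ with $\delta\asymp m^{-1/4}$. His addendum \cite{H2} improves this to $\Ordo(\e^{-cm})$ with $\delta$ fixed. All three papers rely on holomorphic continuation across $\Gamma$. We ask how much smoothness the expansion needs, and what accuracy a given amount of smoothness yields.

\subsection{Main results}
We begin with finite smoothness.

\begin{thm}\label{thm:A}
Let $Q$ be admissible and of class $C^{2+\gamma}$ near $\Gamma$, where $\gamma>0$ is not an integer, and let $\kappa=\lfloor\gamma/2\rfloor$. Then $\Phi\in C^{2+\gamma}$ and $F_j\in C^{\gamma-2j}$ up to $\Gamma$, for $j\le\kappa$. Extend these functions across $\Gamma$ in any way within their classes. Then $\|P\|_{mQ}\asymp c_mm^{-1/4}$, and the following assertions hold.

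{\rm(a)} For small fixed $\delta>0$, $\|P-1_{\Omega_\delta}P^\approx\|_{mQ}\lesssim m^{-\gamma/2}\|P\|_{mQ}$.

{\rm(b)} Uniformly on $\bar\Omega$,
\[
P=c_m\Phi^m\big(F^\approx+\Ordo(m^{-\gamma/2}\log m)\big).
\]
At a fixed positive distance from $\Gamma$, the logarithm may be omitted.

{\rm(c)} If $a<\frac38\gamma$, then $P=c_m\Phi^m(F_0+\ordo(1))$ uniformly in the band around $\Gamma$ where
\[
\Lap Q(z)\,d(z)^2\le a\,\frac{\log m}{m}.
\]
In particular, $P$ has no zeros in this band or in $\Omega$.
\end{thm}

For Gevrey potentials, we let the number of terms grow with $m$.

\begin{thm}\label{thm:B}
Let $Q$ be admissible and of class $\Gev^s$ near $\Gamma$, where $s\ge1$. Then $\phi$ and $\Phi$ extend across $\Gamma$ in the class $\Gev^s$, and $\sup_\Omega|F_j|\le C^{j+1}j!^{2s-1}$. There are
\[
\kappa=\kappa(m)\asymp m^{\frac1{2s-1}}\qquad\text{and}\qquad\delta=\delta(m)\asymp m^{-\frac{s-1}{2s-1}}
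\]
such that $\|P-1_{\Omega_\delta}P^\approx\|_{mQ}\lesssim\e^{-c\kappa}\|P\|_{mQ}$ and
\[
P=c_m\Phi^m\big(F^\approx+\Ordo(\e^{-c\kappa})\big)\quad\text{uniformly on }\Omega_\delta .
\]
Here $F^\approx$ is continued inside $\Gamma$ by its Taylor polynomial of degree $\kappa$ in the variable $\log|\phi|$, with $\arg\phi$ held fixed. The polynomial $P$ has no zeros in $\Omega_\delta$.
\end{thm}

Both theorems are optimal, already when the droplet is a disk.

\begin{thm}\label{thm:C}
There are admissible potentials with $\calS=\bar\D$ and $c_m\Phi^m=z^m$ which have the following properties. In {\rm(a)} and {\rm(b)}, $F_0=1$ and all other coefficients vanish, so that $P^\approx=z^m$.

{\rm(a)} Given a non-integer $\gamma>0$, we may have $Q\in C^{2+\gamma}$ and, for infinitely many $m$,
\[
\|1_\Omega(P-z^m)\|_{mQ}\gtrsim m^{-\gamma/2}\|P\|_{mQ},\qquad
\max_\T|P-z^m|\gtrsim m^{-\gamma/2}\log m .
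\]
For infinitely many $m$, $P$ also has a zero with $\Lap Q\,d^2=(\frac38\gamma+\ordo(1))\,m^{-1}\log m$.

{\rm(b)} Given $s>1$, we may have $Q\in\Gev^s$ such that for infinitely many $m$, both $\|1_\Omega(P-z^m)\|_{mQ}/\|P\|_{mQ}$ and $\max_\T|P-z^m|$ exceed $\exp(-Cm^{1/(2s-1)})$, and $P$ has a zero with $d\lesssim m^{-(s-1)/(2s-1)}$.

{\rm(c)} We may have $Q\in C^2$, with $\Lap Q$ constant on $\T$, while $\max_\T|P-z^m|$ does not tend to $0$.
\end{thm}

\begin{rem}
The error $\e^{-c\sqrt m}$ and the width $m^{-1/4}$ of \cite{H1} are thus valid in the class $\Gev^{3/2}$, and in no larger Gevrey class. The endpoint $s=1$ gives back the rate and the width of \cite{H2}, and we claim nothing new there. For $Q\in C^\infty$, Theorem \ref{thm:A} gives an expansion to all orders. For $Q\in C^k$ with an integer $k\ge3$, it applies with any non-integer $\gamma<k-2$. We do not determine the best constant $c$ in Theorem \ref{thm:B}.
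\end{rem}

\subsection{Approach and organization of the paper}
Section \ref{sec:prel} introduces a family of seminorms and shows that the interface inherits the smoothness of $Q$. In Section \ref{sec:algo} we recall the ansatz and the recursion of \cite{H1}. They produce an approximate solution of \eqref{eq:soft} in which neither component satisfies its $\dbar$-equation exactly.

The central step is in Section \ref{sec:stab}. Passing from a global $L^2$ estimate to a uniform one costs a factor $m^{1/4}$ in the relative error, which would destroy the result for small $\gamma$. We instead test the product of the two errors against a Herglotz kernel. Its real part localizes the estimate to the scale $m^{-1/2}$, while its modulus costs only a logarithm. The three theorems are then proved in Sections \ref{sec:holder}, \ref{sec:gevrey} and \ref{sec:sharp}.

\subsection{Remarks on related work}
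For a fixed weight on a Jordan domain, finite smoothness was studied by Suetin \cite{Su} and recently by H\"ubner \cite{Hu}, whose uniform estimates up to the boundary lose the square root of the degree. On the circle, non-analytic varying weights were treated through almost holomorphic extensions by McLaughlin and Miller \cite{MM}. The index $2s-1$ also governs the local Bergman kernel expansion for Gevrey weights, see Xiong and Xu \cite{XX}. The observation that the division step in the recursion need not cost a derivative comes from \cite{H2}, and our seminorms are a finite-order substitute for the spaces used there. For another approach to the real-analytic case, and for the question whether zeros can approach the interface, see Giandinoto and Wennman \cite{GW}.

\section{Preliminaries}\label{sec:prel}

\subsection{Projections}
On $\T$, let $\Pop_+$ be the projection to the positive frequencies, and let $\Pop_-:=I-\Pop_+$. Both preserve $C^\lambda$ and $\Gev^s$. We identify $\Pop_-f$ with its bounded holomorphic extension to $\D_\e$, which is of the same class up to $\T$. A positive function $b$ in one of these classes equals $|H|^2$ on $\T$ for an \emph{outer} function $H$, that is, $\log H$ is bounded and holomorphic in $\D_\e$ and real at infinity. The function $\log H$ differs from $\Pop_-\log b$ by a constant. We need a standard property of Hankel operators.

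\begin{lem}\label{lem:hankel}
If $k\in C^\lambda(\T)$ and $v$ is bounded and holomorphic in $\D_\e$, then $\Pop_+[kv]\in C^\lambda$.
\end{lem}

\begin{proof}
Given $0<|z|<1$, subtract from $k$ its Taylor polynomial in $1/w$ at the point $w=z/|z|$. This does not change $\Pop_+[kv]$. By Cauchy's formula, the derivative of order $n>\lambda$ of $\Pop_+[kv]$ at $z$ is then $\Ordo((1-|z|)^{\lambda-n})$. The Hardy-Littlewood criterion completes the proof.
\end{proof}

\subsection{Truncated majorants}
We use the coordinates $w=\e^{t+\imag\theta}$ near $\T$, and write $|\cdot|_W$ for the sum of the moduli of the Fourier coefficients. A formal series in $t$ with coefficients in $C^\infty(\T)$ has two expansions,
\[
f=\sum_{k\ge0}f_k(\theta)\,t^k=\sum_{k\ge0}\sum_{n\in\mathbb Z}f_{k,n}\,t^k\e^{\imag n\theta-|n|t}.
\]
We associate with it the formal power series $M_f(x):=\sum|f_{k,n}|\,x^k\e^{|n|x}$, and let $\|f\|_{\rho,N}$ be the value at $x=\rho$ of the part of $M_f$ of degree $\le N$. A smooth function of $(t,\theta)$ is measured through its Taylor series at $t=0$. A function on $\T$ is measured through its harmonic extension to $\D_\e$, and then
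\[
\|f\|_{\rho,N}=\sum_{l\le N}\frac{\rho^l}{l!}|\partial_\theta^lf|_W .
\]

\begin{lem}\label{lem:norm}
{\rm(a)} The seminorms are submultiplicative and invariant under conjugation. The maps $f\mapsto f_0$ and $f\mapsto\Pop_\pm f_0$ are contractive.

{\rm(b)} If $f_0=0$, then $\|f/t\|_{\rho,N-1}=\rho^{-1}\|f\|_{\rho,N}$.

{\rm(c)} Both $\|\partial_tf\|_{\rho,N-1}$ and $\|\partial_\theta f\|_{\rho,N-1}$ are at most $N\rho^{-1}\|f\|_{\rho,N}$.

{\rm(d)} We have $\sum_{k\le N}\rho^k|f_k|_W\le\|f\|_{\rho,N}$.

{\rm(e)} If $f\in\Gev^s$ and $\eta>0$ is small enough, then $\|f\|_{\rho,N}$ is bounded uniformly in $N\ge1$ for $\rho=\eta N^{1-s}$.
\end{lem}

\begin{proof}
With $p=|n|+|n'|-|n+n'|\ge0$, we have
\[
\e^{\imag n\theta-|n|t}\,\e^{\imag n'\theta-|n'|t}=\e^{-pt}\,\e^{\imag(n+n')\theta-|n+n'|t},
\]
and the majorant of this product is $\e^{(|n|+|n'|)x}$. So $M_{fg}$ is dominated coefficientwise by $M_fM_g$. The rest of (a) is clear. Next, $M_{f/t}=M_f/x$, and the majorants of both partial derivatives are dominated by $M_f'$. This gives (b) and (c). Expanding $\e^{-|n|t}$ gives (d). Finally, the majorant of $t^k\e^{\imag n\theta}$ is $x^k\e^{2|n|x}$. For $f\in\Gev^s$, the coefficient of $x^p$ in $M_f$ is therefore at most
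\[
\sum_{k+l=p}\frac{2^l}{l!}|\partial_\theta^lf_k|_W\le C^{p+1}p!^{s-1},
\]
and (e) follows, since $p!\le N^p$ for $p\le N$.
\end{proof}

\subsection{Smoothness of the interface}
The next statement belongs to the regularity theory of free boundaries, cf.\ \cite{KN}. We give a direct proof of the form that we need.

\begin{prop}\label{prop:reg}
Let $Q$ be admissible. If $Q\in C^{2+\gamma}$ near $\Gamma$, then $\phi\in C^{1+\gamma}$ and $\Phi\in C^{2+\gamma}$ up to $\Gamma$. If $Q\in\Gev^s$ near $\Gamma$, then $\phi,\Phi\in\Gev^s$ up to $\Gamma$.
\end{prop}

\begin{proof}
Let $\varphi=\phi^{-1}$. By the Kellogg-Warschawski theorem \cite[Chapter 3]{Po}, $\varphi\in C^{1+\alpha}$ and $\varphi'\ne0$ up to $\T$. The function $y=(\partial\check Q)\circ\varphi$ is holomorphic in $\D_\e$, vanishes at infinity, and equals $(\partial Q)\circ\varphi$ on $\T$. On $\T$, write $(\Lap Q)\circ\varphi=|D|^2$ with $D$ outer, and put $k=w^2(\partial^2Q)\circ\varphi$. Differentiation along $\T$ gives $w^2y'=k\varphi'-|D|^2\overline{\varphi'}$. Since $w^2y'/D$ is bounded and holomorphic in $\D_\e$, we obtain
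\begin{equation}\label{eq:boot}
\overline{D\varphi'}=D(\infty)\varphi'(\infty)+\Pop_+[k\,\varphi'/D]\quad\text{on }\T .
\end{equation}
If $\varphi'\in C^\lambda$, then $k$ and $D^{\pm1}$ are of class $C^{\min(\gamma,\lambda+1)}$, and by Lemma \ref{lem:hankel} so is $\varphi'$. After finitely many steps we reach $\varphi\in C^{1+\gamma}$. Then $y\in C^{1+\gamma}$, and $\Phi'/\Phi=2y\circ\phi$ shows that $\Phi\in C^{2+\gamma}$.

Now let $Q\in\Gev^s$. By the above, $\varphi\in C^\infty$. We work with functions on $\T$, fix $N$, and put $\rho=\eta N^{1-s}$ with $\eta\le1$. Suppose that $\|\partial_\theta\varphi\|_{\rho,n-1}\le K$ for some $n\le N$. For $g=\partial^2Q$ and $g=\log\Lap Q$, composition of Taylor series gives
\[
\|g\circ\varphi\|_{\rho,n}\le\sum_{i+l\le n}\frac{|(\partial^i\dbar^lg)\circ\varphi|_W}{i!\,l!}(\rho K)^{i+l}
\le C\sum_{i,l}(C\eta K)^{i+l}\le4C,
\]
provided that $C\eta K\le\frac12$. Multiplication by $v=\varphi'/D$ can only lower frequencies, so $\|\Pop_+[kv]\|_{\rho,n}\le\|k\|_{\rho,n}|v|_W$. By \eqref{eq:boot} and submultiplicativity, $\|\partial_\theta\varphi\|_{\rho,n}\le C'$, where $C'$ is independent of $K,\eta,n,N$. Take $K=\max(C',|\partial_\theta\varphi|_W)$, and then $\eta$ small. Induction on $n$ gives $|\partial_\theta^{N+1}\varphi|_W\le KN!\rho^{-N}$ for every $N$, so $\varphi\in\Gev^s$. As $\Gev^s$ is stable under composition and inversion, the claims for $\phi$ and $\Phi$ follow.
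\end{proof}

\subsection{Extension across the interface}
We fix extensions of $\phi$ and $\Phi$ across $\Gamma$ in the classes of Proposition \ref{prop:reg}. They exist by Whitney's theorem in the H\"older case, by its Gevrey version \cite{Br} if $s>1$, and by holomorphic continuation if $s=1$. Writing $\phi=\e^{t+\imag\theta}$, we get coordinates $(t,\theta)$ on a neighborhood of $\bar\Omega$, in which $\Omega=\{t>0\}$ and $|t|\asymp d$ near $\Gamma$. We regard functions of $z$ also as functions of $(t,\theta)$. With $\Dop:=\partial_t+\imag\partial_\theta$, the chain rule reads
\begin{equation}\label{eq:chain}
\dbar=\frac{\overline{\partial\phi}}{2\bar\phi}\,\Dop+\frac{\dbar\phi}{2\phi}\,\bar\Dop .
\end{equation}
Fix $t_0>0$ so small that the constructions below make sense for $|t|\le2t_0$, and that the collar
\[
U:=\{-t_0<t<0\}
\]
lies in $\calS$, with $\Lap Q\ge c$ there.

The function $R:=Q-\log|\Phi|$ vanishes on $\Gamma$ together with its gradient, and $\Lap R=\Lap Q$ on $\Gamma$. It is positive in $\Omega$ and grows at least logarithmically. Hence
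\begin{equation}\label{eq:R}
R=(2\Lap Q+\ordo(1))\,d^2\ \text{ as }d\to0,\qquad R\ge c\log(1+d^2)\ \text{ for }t\ge-t_0 .
\end{equation}
Let $\hat R$ be the square root of $R$ with the sign of $t$, and put $J:=t^{-1}\Dop R$.

\begin{lem}\label{lem:R}
Near $\Gamma$, the functions $\nabla\hat R$, $J$ and $1/J$ are of class $C^\gamma$, respectively $\Gev^s$. On $\Gamma$ we have $\Dop\hat R=(2\Lap Q)^{1/2}/|\phi'|$.
\end{lem}

\begin{proof}
The gradient of $R$ with respect to $z$ is a $C^{1+\gamma}$ function of $(t,\theta)$ which vanishes at $t=0$, so it is $t$ times a $C^\gamma$ function. The same then holds for $\partial_tR$ and $\partial_\theta R$. If $\partial_tR=ta$, then $\hat R=tb$, where $b^2=\int_0^1x\,a(xt,\theta)\,\diff x$ is of class $C^\gamma$. By \eqref{eq:R}, $b=(2\Lap Q)^{1/2}/|\phi'|>0$ on $\Gamma$. It remains to note that $\nabla\hat R=\nabla R/(2tb)$, and that $J=2b^2$ on $\Gamma$. The Gevrey case is the same.
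\end{proof}

\section{The algorithm}\label{sec:algo}

\subsection{The ansatz}
Let $\erf(x):=(2\pi)^{-1/2}\int_{-\infty}^x\e^{-y^2/2}\diff y$. Following \cite{H1}, we look for $\Psi$ near $\Gamma$ in the form $(2\pi/m)^{1/2}\Phi^{-m}\phi^{-1}Y$, where
\begin{equation}\label{eq:Y}
Y=A\erf(2\sqrt m\,\hat R)+(2\pi m)^{-1/2}B\,\e^{-2mR}
\end{equation}
and $A$ is bounded and holomorphic in $\Omega$. We have
\begin{equation}\label{eq:DY}
\Dop Y=\Big(\frac{2m}{\pi}\Big)^{1/2}\Big(A\Dop\hat R-B\Dop R+\frac{\Dop B}{2m}\Big)\e^{-2mR}+(\Dop A)\erf(2\sqrt m\,\hat R).
\end{equation}
By \eqref{eq:chain}, the equation \eqref{eq:soft} for $P=c_m\Phi^mF$ is equivalent, on the exterior side, to the vanishing of
\begin{equation}\label{eq:E}
\calE:=\e^{-2t}\,\overline{\partial\phi}\,\Big(A\Dop\hat R-B\Dop R+\frac{\Dop B}{2m}\Big)-\bar F .
\end{equation}

\subsection{The recursion}
Let $H$ be outer with $|H|^2=\Dop\hat R$ on $\Gamma$. We start from
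\[
A_0:=\frac1{H(\infty)H},\qquad G_0:=\frac H{H(\infty)},\qquad B_{-1}:=0 .
\]
For $j\ge1$, the functions $A_j$ and $G_j$ are bounded and holomorphic in $\Omega$, with boundary values
\begin{equation}\label{eq:rec1}
A_j:=-\frac1H\,\Pop_-\Big[\frac{\Dop B_{j-1}}{2\bar H}\Big],\qquad
G_j:=H\,\overline{\Pop_+\Big[\frac{\Dop B_{j-1}}{2\bar H}\Big]} .
\end{equation}
For $j\ge0$, we put
\begin{equation}\label{eq:rec2}
Z_j:=A_j\Dop\hat R-\e^{2t}\bar G_j+\tfrac12\Dop B_{j-1},\qquad
B_j:=\frac{Z_j}{tJ},\qquad F_j:=G_j\,\partial\phi .
\end{equation}
The choice of $A_j$ and $G_j$ makes $Z_j$ vanish on $\Gamma$, which permits the division. The recursion can be run on the side $t\ge0$ alone, so the $F_j$ do not depend on the extensions.

Let $A$ and $F$ be the sums of $m^{-j}A_j$ and $m^{-j}F_j$ over $j\le\kappa$, and let $B=\sum_{j<\kappa}m^{-j}B_j+m^{-\kappa}B^*$ with an arbitrary last term $B^*$. Since $B_j\Dop R=Z_j$, the expression \eqref{eq:E} telescopes to
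\begin{equation}\label{eq:tel}
\calE=m^{-\kappa}\e^{-2t}\,\overline{\partial\phi}\,\Big(Z_\kappa-B^*\Dop R+\frac{\Dop B^*}{2m}\Big).
\end{equation}

\section{Stability and cut-off functions}\label{sec:stab}

\subsection{A localized stability estimate}
The difference between the exact solution and an approximate one will be a pair of locally Lipschitz functions $u,\psi$ on $\C$ with
\begin{equation}\label{eq:sys}
\begin{gathered}
\dbar u=f,\qquad\dbar\psi=\bar u\,\e^{-2mQ}+g,\qquad f=0\text{ a.e.\ off }U,\\
u=\Ordo(|z|^{m-1}),\qquad\psi=\Ordo(|z|^{-m-1})\quad\text{as }z\to\infty .
\end{gathered}
\end{equation}
We measure the solution and the residual by
\[
E:=\big(|u|^2\e^{-2mQ}+m1_U|\psi|^2\e^{2mQ}\big)^{1/2},\qquad
\varrho:=m^{-1/2}|f|\e^{-mQ}+|g|\e^{mQ}.
\]

\begin{prop}\label{prop:stab}
Suppose that \eqref{eq:sys} holds with $\varrho\le\epsilon(1+\sqrt m\,d)^{-4}$. Then
\begin{gather}
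\|u\|_{mQ}\lesssim\epsilon\,m^{-1/4},\label{eq:s1}\\
\sup_{\zeta\in\Gamma}\ m\int_\C\frac{E(z)^2\dA(z)}{(1+\sqrt m\,|z-\zeta|)^2}\lesssim(\epsilon\log m)^2,\label{eq:s2}\\
|u\Phi^{-m}|\lesssim\epsilon\log m\times
\begin{cases}1&\text{on }\bar\Omega,\\(1+\sqrt m\,d)\,\e^{mR}&\text{on }U.\end{cases}\label{eq:s3}
\end{gather}
\end{prop}

\begin{proof}
{\sc Step I: two basic relations.} If $h$ is bounded and Lipschitz, then $hu\psi=\Ordo(|z|^{-2})$, so $\dbar(hu\psi)$ has integral zero. Taking real parts, and using $|ug+f\psi|\le E\varrho$, we get
\begin{equation}\label{eq:energy}
\int|u|^2\e^{-2mQ}\re h\dA\le\int|h|E\varrho\dA+\int|u\psi\,\dbar h|\dA .
\end{equation}
For real $\omega\in C^{1,1}$, integration by parts gives the Carleman-H\"ormander inequality
\[
\int|\psi|^2\e^\omega\Lap\omega\dA\le\int|\dbar\psi|^2\e^\omega\dA
\]
for compactly supported $\psi$. By a cut-off at infinity, it persists when $\omega$ is subharmonic and $|\psi|^2\e^\omega=\Ordo(|z|^{-2})$. We use it with $\omega=2m\check Q+\log W$, where $W>0$ is bounded and $\Lap\log W\ge-m1_U\Lap Q$. Since $\check Q\le Q$, with equality on $U$, the result is
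\begin{equation}\label{eq:carl}
\int E^2W\dA\lesssim\int\big(|u|^2\e^{-2mQ}+\varrho^2\big)W\dA .
\end{equation}
With $h=W=1$, these relations give $\int E^2\dA\lesssim\int\varrho^2\dA\lesssim\epsilon^2m^{-1/2}$, which proves \eqref{eq:s1}.

\smallskip
{\sc Step II: localization.} Let $\ell=Lm^{-1/2}$ with a large constant $L$. The implied constants in this step do not depend on $L$. Given $\zeta\in\Gamma$, let $\zeta'$ be the point at distance $2\ell$ along the inner normal. The disk $|z-\zeta'|<\ell$ lies in $U$. Put $W_\zeta:=\exp(1-|z-\zeta'|^2/\ell^2)$ in this disk, and $W_\zeta:=\ell^2/|z-\zeta'|^2$ outside it. Then
\[
W_\zeta\asymp(1+|z-\zeta|/\ell)^{-2},\qquad\Lap\log W_\zeta\ge-mL^{-2}1_U,
\]
so \eqref{eq:carl} applies to $W_\zeta$.

Next, let $\beta:=1/\phi$ on $\bar\Omega$. Inside $\Gamma$, let $\beta$ be $\bar\phi$ times a fixed Lipschitz cut-off function with values in $[0,1]$, which equals $1$ near $\Gamma$ and $0$ off $U$. Then $\beta$ is Lipschitz and $|\beta|\le1$. Moreover, $|\beta(z)-\beta(\zeta)|\asymp\min(1,|z-\zeta|)$. With $a:=(1-\ell)\phi(\zeta)$, it follows that $|1-a\beta(z)|\asymp\min(1,\ell+|z-\zeta|)$. The function
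\[
h:=\ell\,\frac{1+a\beta}{1-a\beta}
\]
has $\dbar h=0$ a.e.\ off $U$, and
\[
\re h\ge\frac{\ell^2}{|1-a\beta|^2}\gtrsim W_\zeta,\qquad
|\dbar h|\lesssim\frac{1_UW_\zeta}{\ell},\qquad
|h|\lesssim\frac{\ell}{\min(1,\ell+|z-\zeta|)} .
\]
On $U$ we have $|u\psi|\le m^{-1/2}E^2$. For $X_\zeta^2:=\int E^2W_\zeta\dA$, the relations \eqref{eq:energy} and \eqref{eq:carl} now give
\[
X_\zeta^2\lesssim\int|h|E\varrho\dA+\int\varrho^2W_\zeta\dA+L^{-1}X_\zeta^2 .
\]
We fix $L$ so large that the last term can be absorbed.

\smallskip
{\sc Step III: summation along $\Gamma$.} The number $X:=\sup_\zeta X_\zeta$ is finite by Step I. Choose equally spaced points $\zeta_i\in\Gamma$ with spacing $\asymp\ell$, and let $V_i$ be the set of $z\in\C$ to which $\zeta_i$ is the nearest of these points. Put $a_i:=\ell/(\ell+|\zeta-\zeta_i|)$, so that $\sum a_i\lesssim\log m$ and $\sum a_i^2\lesssim1$. On $V_i$ we have $|z-\zeta_i|\le d(z)+C\ell$. Together with the triangle inequality, this gives
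\[
\varrho\lesssim\epsilon W_{\zeta_i}^2,\qquad|h|+W_\zeta^{1/2}\lesssim a_iW_{\zeta_i}^{-1/2}\qquad\text{on }V_i .
\]
Since $\int W_{\zeta_i}^2\dA\lesssim\ell^2$, the Cauchy-Schwarz inequality yields
\[
\int_{V_i}|h|E\varrho\dA\lesssim\epsilon\ell a_iX_{\zeta_i},\qquad
\int_{V_i}\varrho^2W_\zeta\dA\lesssim\epsilon^2\ell^2a_i^2 .
\]
Hence $X^2\lesssim\epsilon\ell X\log m+\epsilon^2\ell^2$, and \eqref{eq:s2} follows.

Finally, let $z\in\bar U$. On the disk $D$ of radius $m^{-1/2}$ about $z$, we have $mQ=\re p+\Ordo(1)$ with $p$ holomorphic and affine. The Cauchy-Green formula for $u\e^{-p}$, with \eqref{eq:s2}, gives
\[
|u(z)|\e^{-mQ(z)}\lesssim\Big(m\int_DE^2\dA\Big)^{1/2}+\epsilon\lesssim(1+\sqrt m\,d(z))\,\epsilon\log m .
\]
This is \eqref{eq:s3} on $U\cup\Gamma$. In $\Omega$ we apply the maximum principle to $u\Phi^{-m}$.
\end{proof}

\subsection{From local to global approximate solutions}
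Let $m^{-1/2}\le\sigma\le t_0$. Take a cut-off function $0\le\chi_0\le1$ which equals $1$ for $|t|\le\sigma/2$ and vanishes off $\{|t|<\sigma\}$, with $|\nabla\chi_0|\lesssim\sqrt m$. Put $\chi:=\max(\chi_0,1_\Omega)$.

\begin{prop}\label{prop:glue}
Let $A,F$ be Lipschitz on $\{t\ge-\sigma\}$, and bounded and holomorphic in $\Omega$, with $F(\infty)=\phi'(\infty)$. Let $B$ be Lipschitz on $\{|t|\le\sigma\}$, and define $\calE$ by \eqref{eq:E}. Suppose that for some $\epsilon\le1$ and a fixed $K\ge0$, we have for $|t|\le\sigma$
\begin{gather}
|A|+|F|+m^{-1/2}\big(|\nabla A|+|\nabla F|+|B|\big)+m^{-1}|\nabla B|\lesssim1,\label{eq:g1}\\
|\calE|+|\dbar\phi|+m^{1/2}|\dbar\Phi|+m^{-1/2}\big(|\Dop A|+|\Dop F|\big)\lesssim\epsilon(1+\sqrt m\,|t|)^K .\label{eq:g2}
\end{gather}
Then $u:=c_m^{-1}P-\chi\Phi^mF$ and a suitable $\psi$ satisfy \eqref{eq:sys}, with
\begin{align}
\varrho&\lesssim\epsilon(1+\sqrt m\,|t|)^{K+1}\e^{-mR}&&\text{for }|t|\le\sigma/2,\label{eq:g3}\\
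\varrho&\lesssim(\epsilon+\e^{-cm\sigma^2})(1+\sqrt m\,d)^{-4}&&\text{on }\C .\label{eq:g4}
\end{align}
\end{prop}

\begin{proof}
With $Y$ as in \eqref{eq:Y}, put
\[
\Psi^\approx:=(2\pi/m)^{1/2}\Phi^{-m}\phi^{-1}\big(\chi_0Y+(1-\chi_0)1_\Omega A\big),\qquad\psi:=\Psi-\Psi^\approx .
\]
By \eqref{eq:soft} and the normalization of $F$, \eqref{eq:sys} holds with
\[
f=-\dbar(\chi\Phi^mF),\qquad g=\chi\Phi^{-m}\bar F\e^{-2mR}-\dbar\Psi^\approx .
\]
Note that $|f|\e^{-mQ}=|\Phi^{-m}f|\e^{-mR}$ and $|g|\e^{mQ}=|\Phi^mg|\e^{mR}$. Since $\erf(-|x|)\le\e^{-x^2/2}$, \eqref{eq:g1} shows that for $0<|t|\le\sigma$,
\begin{equation}\label{eq:Ybound}
|Y-1_\Omega A|\lesssim\e^{-2mR},\qquad|\nabla(Y-1_\Omega A)|\lesssim\sqrt m\,(1+\sqrt m\,|t|)\,\e^{-2mR}.
\end{equation}
For $|t|\le\sigma/2$, we have $-\Phi^{-m}f=\dbar F+mF\dbar\Phi/\Phi$, while \eqref{eq:chain} and \eqref{eq:DY} give
\begin{multline*}
-\Phi^mg=\calE\e^{-2mR}+\Big(\frac{2\pi}m\Big)^{1/2}\frac1\phi\,
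\bigg[\frac{\overline{\partial\phi}}{2\bar\phi}(\Dop A)\erf(2\sqrt m\,\hat R)\\
+\frac{\dbar\phi}{2\phi}\bar\Dop Y-Y\Big(m\frac{\dbar\Phi}\Phi+\frac{\dbar\phi}\phi\Big)\bigg].
\end{multline*}
The bracket vanishes for $t>0$. For $t<0$ we estimate it by \eqref{eq:g2} and \eqref{eq:Ybound}, and we estimate $\dbar F$ by \eqref{eq:chain}. This proves \eqref{eq:g3}.

For $\sigma/2\le|t|\le\sigma$, the bounds \eqref{eq:Ybound} give \eqref{eq:g3} without the factor $\epsilon$, because $\Phi^{-m}\phi^{-1}A$ is holomorphic in $\Omega$. For $t\ge\sigma$ we have $\varrho=|F|\e^{-mR}\lesssim\e^{-mR}$, and in the rest of the plane $\varrho=0$. By \eqref{eq:R}, $R\ge c\sigma^2$ for $|t|\ge\sigma/2$, and $\e^{-mR/2}\lesssim(1+\sqrt m\,d)^{-K-5}$ for $t\ge-t_0$. This proves \eqref{eq:g4}.
\end{proof}

\section{Potentials of finite smoothness}\label{sec:holder}

In this section $Q$ is as in Theorem \ref{thm:A}, and $r:=m^{-1/2}$, $\epsilon:=r^\gamma$, $\sigma:=t_0$.

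\subsection{Regularization of the last step}\label{ss:reg}
The projections preserve H\"older classes, while division by $t$ and differentiation each lower the order by one. By Lemma \ref{lem:R} and induction,
\[
A_j,G_j,F_j,Z_j\in C^{\gamma-2j}\quad(j\le\kappa),\qquad B_j\in C^{\gamma-2j-1}\quad(j<\kappa).
\]
This holds on both sides of $\Gamma$, once we extend $A_j$ and $F_j$ within their classes and define the other functions by \eqref{eq:rec2}. The last function $B_\kappa$ need not be Lipschitz, so we replace it by a smoothed version.

Choose $k\in C_c^\infty(\{x>0\})$, $k=k(x,y)$, with integral $1$ and with vanishing moments of orders $1,\dots,\lfloor\gamma\rfloor$. Put
\[
\Sop v(t,\theta):=\iint v(t+rx,\theta+ry)\,k(x,y)\,\diff x\diff y .
\]
For $v\in C^\lambda$ with $\lambda\le\gamma$, Taylor's formula gives
\begin{equation}\label{eq:moll}
|\Sop v-v|\lesssim r^\lambda,\qquad|\nabla^n\Sop v|\lesssim1+r^{\lambda-n}\quad(n=1,2).
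\end{equation}
If $v$ is also bounded and holomorphic in $\Omega$, then so is $\Sop v$, with the same value at infinity. In that case $\Dop$ annihilates the Taylor polynomials of $v$ at points of $\Gamma$. Subtracting such a polynomial, we find that
\begin{equation}\label{eq:moll2}
|\Dop\Sop v|\lesssim r^{-1}(r+|t|)^\lambda .
\end{equation}

The function $v=Z_\kappa/J$ vanishes at $t=0$ and is of class $C^\lambda$, where $\lambda=\gamma-2\kappa\in(0,2)$. We put
\[
B^*(t,\theta):=\frac{\Sop v(t,\theta)-\Sop v(0,\theta)}t=\int_0^1(\partial_t\Sop v)(xt,\theta)\,\diff x .
\]
By \eqref{eq:moll}, $|B^*|\lesssim r^{-1}$, $|\nabla B^*|\lesssim r^{\lambda-2}$, and $|Z_\kappa-B^*\Dop R|\lesssim r^\lambda$. So the right-hand side of \eqref{eq:tel} is $\Ordo(\epsilon)$. We now choose
\[
A:=\Sop\sum_{j\le\kappa}m^{-j}A_j,\qquad F:=\Sop F^\approx,\qquad B:=\sum_{j<\kappa}m^{-j}B_j+m^{-\kappa}B^* .
\]
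The smoothing changes the first two sums by $\Ordo(\epsilon)$, so we still have $\calE=\Ordo(\epsilon)$. As $\dbar\phi$ and $\dbar\Phi$ vanish in $\Omega$, we have $|\dbar\phi|\lesssim|t|^\gamma$ and $|\dbar\Phi|\lesssim|t|^{1+\gamma}$. Together with \eqref{eq:moll} and \eqref{eq:moll2}, this verifies \eqref{eq:g1} and \eqref{eq:g2} with $K=1+\gamma$. Propositions \ref{prop:glue} and \ref{prop:stab} therefore apply.

\begin{proof}[Proof of Theorem \ref{thm:A}, {\rm(a)} and {\rm(b)}]
We have $F=F^\approx+\Ordo(\epsilon)=F_0+\ordo(1)$ uniformly, and $|F_0|\asymp1$ if $t_0$ is small. By \eqref{eq:R},
\[
\|\chi\Phi^mF\|_{mQ}\asymp m^{-1/4},\qquad
\|\chi\Phi^mF-1_{\Omega_\delta}\Phi^mF^\approx\|_{mQ}\lesssim\epsilon\,m^{-1/4}.
\]
So \eqref{eq:s1} gives the size of $\|P\|_{mQ}$ and (a), and \eqref{eq:s3} gives the uniform estimate in (b). By \eqref{eq:s1}, there is also a level $t\in(0,r)$ on which $\int|u\Phi^{-m}|^2\diff\theta\lesssim\epsilon^2$. Cauchy's formula on this level curve gives $u\Phi^{-m}=\Ordo(\epsilon)$ in $\Omega$ at a fixed distance from $\Gamma$.
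\end{proof}

\subsection{The width of the zero-free band}
The estimate \eqref{eq:s3} gives part (c) only for $a<\frac14\gamma$. To reach $\frac38\gamma$, we show that the weighted error decays inside the droplet. We use a local reproducing formula in the spirit of \cite{BBS}, and write $X\lessapprox Y$ for $X\le m^{\ordo(1)}Y$.

\begin{lem}\label{lem:inner}
Let $z_0\in U$, and let $T:=(2m\Lap Q(z_0))^{1/2}d(z_0)$. Uniformly for $T^2\le C\log m$,
\[
|u(z_0)|\,\e^{-mQ(z_0)}\lessapprox\epsilon\,\e^{-T^2/3}+\epsilon^2 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:s3} we may assume that $T\ge2$. Put $z=z_0+b\zeta$ with $b=(2m\Lap Q(z_0))^{-1/2}$, and work in the disk $|\zeta|<T$, which lies in $U$. By Taylor's formula,
\[
2mQ=2\re p(\zeta)+|\zeta|^2+W,\qquad W=\sum_{1\le i<\gamma}r^iW_i+\Ordo(\epsilon T^{2+\gamma})=\ordo(1),
\]
where $p$ is a holomorphic polynomial and the $W_i$ are polynomials in $\zeta,\bar\zeta$ with bounded coefficients. The functions $u_1=u\e^{-p}$ and $\psi_1=b^{-1}\psi\e^p$ satisfy, in the variable $\zeta$,
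\[
\dbar u_1=f_1,\qquad\dbar\psi_1=\bar u_1\e^{-|\zeta|^2-W}+g_1,
\]
where $f_1=bf\e^{-p}$ and $g_1=g\e^p$. By \eqref{eq:R}, $mR\ge(T-|\zeta|)^2-\ordo(\log m)$. So \eqref{eq:g3} and \eqref{eq:s2} give
\begin{gather}
|f_1|\e^{-|\zeta|^2/2}+|g_1|\e^{|\zeta|^2/2}\lessapprox\epsilon\,\e^{-(T-|\zeta|)^2},\label{eq:i1}\\
\int_{|\zeta|<T}\big(|u_1|^2\e^{-|\zeta|^2}+|\psi_1|^2\e^{|\zeta|^2}\big)\dA(\zeta)\lessapprox\epsilon^2 .\label{eq:i2}
\end{gather}

Every polynomial in $\zeta,\bar\zeta$ is the sum of a holomorphic polynomial and one of the form $\bar\zeta V-\partial V$, by induction on the degree in $\bar\zeta$. Proceeding order by order in $r$, we find a holomorphic polynomial $k=1+\sum_{1\le i<\gamma}r^ik_i$ and a polynomial $V(\zeta,\bar\zeta)$, with bounded degrees and coefficients, such that
\[
\big|k\,\e^{-W}-(1+\bar\zeta V-\partial V)\big|\lessapprox\epsilon,\qquad|\zeta|<T .
\]
Let $\chi_1$ be a cut-off function with bounded gradient, supported in the disk and equal to $1$ for $|\zeta|\le T-1$. We compute $I:=\int\chi_1\bar u_1k\,\e^{-|\zeta|^2-W}\dA$ in two ways. The equation for $\psi_1$ gives
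\[
I=-\int k\,(\psi_1\dbar\chi_1+\chi_1g_1)\dA .
\]
On the other hand, with $\delta_0$ the unit point mass,
\[
(1+\zeta\bar V-\dbar\bar V)\,\e^{-|\zeta|^2}=\delta_0-\dbar\big[(\zeta^{-1}+\bar V)\,\e^{-|\zeta|^2}\big].
\]
Hence, using \eqref{eq:i2} for the remainder,
\[
\Big|\bar I-u_1(0)-\int(u_1\dbar\chi_1+\chi_1f_1)(\zeta^{-1}+\bar V)\,\e^{-|\zeta|^2}\dA\Big|\lessapprox\epsilon^2 .
\]
By \eqref{eq:i2}, the two terms with $\dbar\chi_1$ are $\lessapprox\epsilon\,\e^{-T^2/2}$. By \eqref{eq:i1}, the terms with $f_1$ and $g_1$ are $\lessapprox\epsilon\,\e^{-T^2/3}$, because the minimum of $\frac12x^2+(T-x)^2$ is $\frac13T^2$. Since $|u_1(0)|=|u(z_0)|\e^{-mQ(z_0)}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}{\rm(c)}]
By (b), only the inner half of the band remains. There $T^2\le2a\log m$ and $mR(z_0)=T^2+\ordo(\log m)$. The lemma gives
\[
|u\Phi^{-m}|\lessapprox\epsilon\,\e^{2T^2/3}+\epsilon^2\e^{T^2}\le m^{\frac43a-\frac12\gamma}+m^{2a-\gamma}.
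\]
Both exponents are negative when $a<\frac38\gamma$.
\end{proof}

\section{Growth analysis for Gevrey potentials}\label{sec:gevrey}

\subsection{The growth of the coefficients}
Let $Q$ be as in Theorem \ref{thm:B}. For $N\ge1$, put $\rho:=\eta N^{1-s}$ and $\|\cdot\|_n:=\|\cdot\|_{\rho,n}$. By Lemmas \ref{lem:norm}(e) and \ref{lem:R}, we may fix $\eta\le t_0$ so small that $H^{\pm1}$ and the functions
\begin{equation}\label{eq:data}
\Dop\hat R,\quad\Dop R,\quad1/J,\quad\e^{\pm2t},\quad\partial\phi,\quad\dbar\phi,\quad\dbar\Phi
\end{equation}
satisfy $\|f\|_N\le C$. We may also arrange that the functions \eqref{eq:data} satisfy $|\partial_t^kf|\le Ck!\rho^{-k}$ for $k\le N$ and $|t|\le t_0$. The constants are independent of $N$.

\begin{lem}\label{lem:growth}
There are constants $C,C_1$ such that for $0\le2j<N$,
\[
\|A_j\|_{N-2j}+\|F_j\|_{N-2j}+\rho\|B_j\|_{N-2j-1}\le C(C_1N^{2s-1})^j .
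\]
\end{lem}

\begin{proof}
Let $n_j$ be the sum of the seminorms $\|\cdot\|_{N-2j}$ of $A_j$, $G_j$ and $Z_j$. Then $n_0\le C$. By \eqref{eq:rec2} and Lemma \ref{lem:norm}(a,b), $\|F_j\|_{N-2j}\le Cn_j$ and $\|B_j\|_{N-2j-1}\le C\rho^{-1}n_j$. If $2j+2\le N$, then \eqref{eq:rec1} and Lemma \ref{lem:norm}(a,c) give
\[
n_{j+1}\le C\|\Dop B_j\|_{N-2j-2}\le CN\rho^{-2}n_j=C_1N^{2s-1}n_j .\qedhere
\]
\end{proof}

\subsection{Truncation and the proof of Theorem \ref{thm:B}}
The choice $N=2j+1$ in the lemma gives $\sup_\Omega|F_j|\le C^{j+1}j!^{2s-1}$.

Now let $\kappa$ be the largest integer for which $N:=3\kappa+2$ satisfies $C_1N^{2s-1}\le m/2$, and put $\sigma:=\rho/2$. Then
\[
\kappa\asymp m^{\frac1{2s-1}},\qquad\sigma\asymp m^{-\frac{s-1}{2s-1}},\qquad m\sigma^2\asymp\kappa .
\]
Let $A,F,B$ be the sums over $j\le\kappa$ of $m^{-j}A_j$, $m^{-j}F_j$, $m^{-j}B_j$, at first as formal series in $t$. By Lemmas \ref{lem:growth} and \ref{lem:norm}, and by \eqref{eq:tel} with $B^*=B_\kappa$,
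\begin{equation}\label{eq:formal}
\|A\|_{\kappa+1}+\|F\|_{\kappa+1}+\rho\|B\|_{\kappa+1}\lesssim1,\qquad
\|\nabla B\|_\kappa\lesssim m,\qquad\|\calE\|_\kappa\lesssim2^{-\kappa}.
\end{equation}

We turn these series into functions. For $B$ we take the Taylor polynomial of degree $\kappa$. For $A$ and $F$ we take the holomorphic sums when $t\ge0$, and the Taylor polynomials of degree $\kappa$ when $t<0$. Thus $F=F^\approx$. For $t<0$,
\[
A=\sum_{k\le\kappa}\frac{(-\imag t)^k}{k!}\partial_\theta^kA(0,\theta),\qquad
\Dop A=\imag\frac{(-\imag t)^\kappa}{\kappa!}\partial_\theta^{\kappa+1}A(0,\theta).
\]
By \eqref{eq:formal} and the maximum principle, $|\partial_t^kA|=|\partial_\theta^kA|\lesssim k!\rho^{-k}$ for $t\ge0$ and $k\le\kappa+1$. Hence $|A|\lesssim1$, $|\nabla A|\lesssim\rho^{-1}\le\sqrt m$, and $|\Dop A|\lesssim m2^{-\kappa}$ for $|t|\le\sigma$. The same holds for $F$. Together with Lemma \ref{lem:norm}(d) for $B$ and $\nabla B$, this gives \eqref{eq:g1}.

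Say that a function $v$ \emph{represents} a formal series $f$ with constant $M$ if
\[
\|f\|_\kappa\le M,\qquad\Big|v-\sum_{k<\kappa}f_kt^k\Big|\le M2^{-\kappa}\quad\text{for }|t|\le\sigma .
\]
A product of two such functions represents the product of the series, with constant $\Ordo(MM')$. Indeed, by Lemma \ref{lem:norm}(d), the terms of degree $\ge\kappa$ in the product of the two polynomials add up to at most $MM'2^{-\kappa}$ for $|t|\le\rho/2$.

By Taylor's formula, the functions \eqref{eq:data} and $A,F$ represent their series with constant $\Ordo(1)$. By \eqref{eq:formal}, $B$ and $\Dop B$ do so with constant $\Ordo(m)$. So the function $\calE$ represents the series $\calE$ with constant $\Ordo(m)$, and \eqref{eq:formal} gives $|\calE|\lesssim m2^{-\kappa}$. The series of $\dbar\phi$ and $\dbar\Phi$ vanish, so these functions are $\Ordo(2^{-\kappa})$. Thus \eqref{eq:g2} holds with $\epsilon=m2^{-\kappa}$ and $K=0$.

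By Propositions \ref{prop:glue} and \ref{prop:stab}, there is $c_0>0$ such that $u=c_m^{-1}P-\chi\Phi^mF^\approx$ satisfies
\[
\|u\|_{mQ}\lesssim\e^{-c_0\kappa},\qquad|u\Phi^{-m}|\lesssim\e^{-c_0\kappa+m1_UR}\quad\text{on }\bar\Omega\cup U .
\]
Take $\delta=c_1\sigma$, with $c_1$ so small that $\chi=1$ and $m1_UR\le c_0\kappa/2$ on $\Omega_\delta$. This gives the pointwise estimate. The norm estimate follows, since $\|(\chi-1_{\Omega_\delta})\Phi^mF^\approx\|_{mQ}\lesssim\e^{-cm\delta^2}$ and $\|P\|_{mQ}\asymp c_mm^{-1/4}$.

Finally, $|F^\approx|\gtrsim1$ on $\bar\Omega$, by comparison with Theorem \ref{thm:A}(b). As $|\nabla F^\approx|\lesssim\rho^{-1}$, this lower bound extends to $\Omega_\delta$ if $c_1$ is small. Hence $P$ has no zeros in $\Omega_\delta$. \qed

\section{Sharpness}\label{sec:sharp}

\subsection{Sparse perturbations of the Gaussian weight}
All our examples have the form
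\[
Q=\tfrac12|z|^2+q,\qquad q=\sum_jq_j .
\]
The smooth real function $q_j$ is built from a large integer $m_j$. It is supported in a closed annulus $\calA_j\subset\{\frac12<|z|<2\}\setminus\T$, centered at the origin. As $m_j\to\infty$, the annulus will approach $\T$, and $\|q_j\|_{C^2}$ will tend to $0$. We choose the $m_j$ successively, growing so fast that the annuli are disjoint and $\sum\|q_j\|_{C^2}$ is small.

Then $\Lap Q>0$, and $q$ vanishes on $\T$ together with its derivatives of order $\le2$. Moreover, $|q|\le\frac12R_0$, where
\[
R_0:=\tfrac12|z|^2-\tfrac12-\log|z|\ge\tfrac12(|z|-1)^2 .
\]
The function which equals $Q$ in $\D$ and $\frac12+\log|z|$ elsewhere is a $C^1$ subharmonic minorant of $Q$. By the maximum principle, it equals $\check Q$. So $Q$ is admissible, $\calS=\bar\D$, $\phi=z$, and $c_m\Phi^m=z^m$.

If $q$ is of class $C^{2+\gamma}$ or $\Gev^s$, all its available derivatives vanish on $\T$, since they vanish between the annuli. The Taylor coefficients in $t$ of $\Dop\hat R$ and $J$ are then independent of $\theta$, and the recursion preserves this property. Hence $F_0=1$ and $F_j=0$ for $j\ge1$.

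We write
\[
P=z^m(1+v),\qquad v=\sum_{n=1}^mv_nz^{-n},\qquad\log(1+v)=\sum_{n\ge1}l_nz^{-n},
\]
the last expansion being taken at infinity. Let $\mu$ be the probability measure proportional to $|z|^{2m}\e^{-m|z|^2}\mathrm{dA}$. Its density is $\asymp\sqrt m\,\e^{-2mR_0}$, and
\[
\lambda_n:=\Big(\int|z|^{-2n}\diff\mu\Big)^{-1}=\prod_{i<n}\Big(1-\frac im\Big).
\]
Since $\|P\|_{mQ}\le\|z^m\|_{mQ}$, we have
\begin{equation}\label{eq:apriori}
\int|1+v|^2\e^{-2mq}\diff\mu\le\int\e^{-2mq}\diff\mu\lesssim1 .
\end{equation}
Integrating over $\T$ and over $1<|z|<1+m^{-1/2}$, respectively, we see that
\begin{equation}\label{eq:v1}
\max_\T|v|\ge|v_1|,\qquad\|1_\Omega(P-z^m)\|_{mQ}\gtrsim|v_1|\,\|P\|_{mQ}.
\end{equation}

\begin{lem}\label{lem:pert}
Fix $\tau\in(0,1)$. If the $m_j$ grow fast enough, then for $m=m_j$ and $1\le n\le m^\tau$,
\[
v_n=\lambda_n\int(1+v)(1-\e^{-2mq_j})\,\bar z^{-n}\diff\mu+\Ordo(\e^{-m^\tau}).
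\]
\end{lem}

\begin{proof}
The orthogonality of $P$ to $z^{m-n}$ says that $\int(1+v)\bar z^{-n}\e^{-2mq}\diff\mu=0$, while $\int(1+v)\bar z^{-n}\diff\mu=v_n/\lambda_n$. So the formula is exact with $q$ in place of $q_j$. By \eqref{eq:apriori} and the Cauchy-Schwarz inequality, the other annuli contribute
\[
\lesssim2^n\Big(\sum_{i\ne j}\int_{\calA_i}\sinh^2(mq)\,\diff\mu\Big)^{1/2}.
\]
Since $|q|\le\frac12R_0$, the sum over $i<j$ is $\Ordo(\sqrt m\,\e^{-b_jm})$, where $b_j>0$ depends only on $m_1,\dots,m_{j-1}$. So its contribution is as small as claimed if $m_j$ is large. The same is true for $i>j$ if the later $m_i$ are large.
\end{proof}

Suppose that $mq_j$ and $v$ tend to $0$ uniformly on $\calA_j$, where $m=m_j$. Then the lemma takes the form
\begin{equation}\label{eq:first}
v_n=2m\lambda_n\int(1+\ordo(1))\,q_j\,\bar z^{-n}\diff\mu+\Ordo(\e^{-m^\tau}),
\end{equation}
where the function $\ordo(1)$ does not depend on $n$. Below, $m$ stands for $m_j$, and $\beta\ge0$ is a fixed nonzero smooth function supported in $[1,2]$.

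\subsection{The error for finite smoothness}
We take $\tau=\frac34$, $M=\lfloor\sqrt m\rfloor$, and
\begin{equation}\label{eq:type1}
q_j=\frac{\epsilon_j}m\,\beta\big(\sqrt m\,(|z|-1)\big)\sum_{n=1}^M\frac{\sin n\theta}n,\qquad\epsilon_j\to0 .
\end{equation}
The trigonometric sum is uniformly bounded. By Bernstein's inequality, $\|q_j\|_{C^k}\lesssim\epsilon_jm^{k/2-1}$ for each $k$.

Suppose that $\max_\T|v|\to0$. By the maximum principle, \eqref{eq:first} applies. For $n\le M$, its main term is
\[
\imag\,\frac{\epsilon_j\lambda_n}n\int\beta\big(\sqrt m\,(|z|-1)\big)|z|^{-n}\diff\mu,
\]
which is $\imag\epsilon_j/n$ times a positive number $\asymp1$. In particular, $|v_1|\asymp\epsilon_j$. Consider the Fej\'er mean $\sum_{n\le M}(1-n/M)v_n$, whose modulus is at most $\max_\T|v|$. The main terms contribute a quantity of modulus $\asymp\epsilon_j\log m$. The numbers $(1-n/M)\lambda_n|z|^{-n}$ decrease in $n$ and lie in $[0,1]$. By summation by parts and the $L^1$ bound for the Dirichlet kernel,
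\[
\int_0^{2\pi}\Big|\sum_{n=1}^M\Big(1-\frac nM\Big)\lambda_n\bar z^{-n}\Big|\diff\theta\lesssim\log m,\qquad|z|\ge1 .
\]
So the errors contribute $\ordo(\epsilon_j\log m)$, and we conclude that
\begin{equation}\label{eq:loglower}
|v_1|\asymp\epsilon_j,\qquad\max_\T|v|\gtrsim\epsilon_j\log m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}{\rm(c)}]
Use \eqref{eq:type1} with $\epsilon_j=(\log m_j)^{-1/2}$. Then $Q\in C^2$, and $\max_\T|v|\to0$ would contradict \eqref{eq:loglower}.
\end{proof}

\subsection{Zeros near the interface}

\begin{proof}[Proof of Theorem \ref{thm:C}{\rm(a)}]
For odd $j$, use \eqref{eq:type1} with $\epsilon_j=m^{-\gamma/2}$. For even $j$, put
\[
n:=\Big\lfloor\big(\tfrac43\gamma m(\log m-\sqrt{\log m}\,)\big)^{1/2}\Big\rfloor,\quad
q_j:=n^{-2-\gamma}\beta\Big(\sqrt m\,\Big(1-|z|-\frac n{4m}\Big)\Big)\cos n\theta .
\]
The $q_j$ have disjoint supports and are bounded in $C^{2+\gamma}$, so $Q\in C^{2+\gamma}$. By Theorem \ref{thm:A}(b), $\max_\T|v|\lesssim m^{-\gamma/2}\log m$. For odd $j$, the two lower bounds now follow from \eqref{eq:loglower} and \eqref{eq:v1}.

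Let $j$ be even. On $\calA_j$ we have $\Lap Q\,d^2=(\frac1{24}\gamma+\ordo(1))\,m^{-1}\log m$, so $v\to0$ there by Theorem \ref{thm:A}(c). With $x=1-|z|$, we also have on $\calA_j$
\[
-n\log|z|-2mR_0=nx-2mx^2+\ordo(1)=\frac{n^2}{8m}+\Ordo(1).
\]
Since $\lambda_n\asymp\e^{-n^2/(2m)}$, \eqref{eq:first} gives
\[
|v_n|\asymp m\,n^{-2-\gamma}\e^{-3n^2/(8m)}\asymp m^{-\gamma}(\log m)^{-1-\gamma/2}\e^{\frac12\gamma\sqrt{\log m}}.
\]
Moreover, $|l_n-v_n|\lesssim\max_\T|v|^2\lesssim m^{-\gamma}\log^2m$. Hence $|l_n|\ge m^{-\gamma}$ for large $j$.

Fix $K>0$, put $y=K(m^{-1}\log m)^{1/2}$, and suppose that $P$ has no zeros in $|z|\ge\e^{-y}$. There $\log(1+v)$ is holomorphic, and its real part is at most $C\log m$ by \eqref{eq:s3}. Carath\'eodory's inequality gives $|l_n|\lesssim\e^{-ny}\log m$, so that $ny\le(\gamma+\ordo(1))\log m$. For large $j$, this is impossible if $K^2>\frac34\gamma$. Since $\Lap Q=\frac12$ on $\T$, the zero of largest modulus thus satisfies $\Lap Q\,d^2\le(\frac38\gamma+\ordo(1))\,m^{-1}\log m$. Theorem \ref{thm:A}(c) supplies the reverse inequality.
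\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}{\rm(b)}]
The function $\omega(x)=1_{x>0}\exp(-x^{-1/(s-1)})$ is of class $\Gev^s$. Put
\[
\Lambda:=m^{1/(2s-1)},\qquad a:=\Lambda^{1-s},\qquad n:=\lfloor\Lambda^s\rfloor,
\]
and choose $\tau$ with $s/(2s-1)<\tau<1$. With $x=|z|-1$ and a constant $K\ge2$, let
\[
q_j:=\e^{-K\Lambda}\,\omega(x-a)\,\omega(2a-x)\,(\cos\theta+\cos n\theta).
\]
Since $n^k\e^{-\Lambda}\le(sk)^{sk}$, the functions $\e^\Lambda q_j$ obey uniform $\Gev^s$ bounds, and so $Q\in\Gev^s$. By Theorem \ref{thm:B}, $v\to0$ on $\bar\D_\e$, so \eqref{eq:first} applies.

The numbers $ma^2$, $na$, $n^2/m$ and $a^{-1/(s-1)}$ are all at most $\Lambda$. We integrate in $\theta$ in \eqref{eq:first}, and bound the radial integral from below by its part over $\frac43a\le x\le\frac53a$. For large $j$ this gives
\[
|v_1|,\,|v_n|\ge\e^{-(K+C_0)\Lambda},\qquad|v_k|\lesssim m\,\e^{-K\Lambda}\quad(k\le n),
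\]
where $C_0$ depends only on $s$. The lower bounds for the errors follow from \eqref{eq:v1}.

We take $K>C_0$. The coefficient $l_n$ depends only on $v_1,\dots,v_n$, and
\[
|l_n-v_n|\lesssim\Big(\sum_{k\le n}|v_k|\Big)^2\lesssim m^4\e^{-2K\Lambda}=\ordo(|v_n|).
\]
On the other hand, $-nl_n$ is the sum of the $n$th powers of the $m$ zeros of $P$, all of which lie in $\D$. So some zero has $|z|^n\ge\e^{-C\Lambda}$, and then $1-|z|\lesssim\Lambda/n\asymp m^{-(s-1)/(2s-1)}$.
\end{proof}

\end{document}
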